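\documentclass[reqno,12pt,twoside]{article}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Nzero}{\mathbb N_0}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{\Large On two problems of Nathanson related to infinitely oscillating bases and nonbases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} For every integer $h\ge2$, we construct an explicit partition of the nonnegative integers into a minimal asymptotic basis and a maximal asymptotic nonbasis of order $h$ which exchange roles each time an arbitrary element is moved from the basis to the nonbasis. This extends a 1976 theorem of Erd\H os and Nathanson from order $2$ to all orders, strengthens a recent theorem of Chen, and answers two problems of Nathanson. More generally, for any number of parts and any orders, we show that monotonicity is the only restriction on which finite perturbations of the parts are bases. We also find the exact range of the lower density of each of the two parts, and prove that their orders can oscillate only between two consecutive values.

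\section{Introduction}

Write $\mathbb N$ for the positive integers and $\Nzero$ for the nonnegative integers. For $A\subseteq\Nzero$, let $hA$ be the set of sums of exactly $h$ elements of $A$, with repetitions allowed. The set $A$ is an \emph{asymptotic basis of order $h$} if $\Nzero\setminus hA$ is finite, and an \emph{asymptotic nonbasis of order $h$} if it is infinite. We often omit the word ``asymptotic''. A basis of order $h$ is \emph{minimal} if no proper subset is a basis of order $h$. A nonbasis of order $h$ is \emph{maximal} if every proper superset in $\Nzero$ is a basis of order $h$.

Let $\ord A$ be the least $h$ for which $A$ is a basis of order $h$, or $\infty$ if there is none. Then $A$ is a basis of order $h$ exactly when $\ord A\le h$. Put $A(x)=|\{a\in A:a\le x\}|$ and $d_L(A)=\liminf_{x\to\infty}A(x)/x$. We write $X\sim Y$ if the symmetric difference $X\triangle Y$ is finite. A set is \emph{thick} if it contains arbitrarily long intervals.

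Minimal bases go back to St\"ohr \cite{Stohr} and H\"artter \cite{Hartter}. In 1974, Nathanson \cite{N74} introduced maximal nonbases and asked for a partition $\Nzero=A\sqcup B$ in which $A$ is a minimal basis and $B$ is a maximal nonbasis, both of order $h$. We call this a \emph{Nathanson partition of order $h$}.

In 1976, Erd\H os and Nathanson \cite{EN76} settled the case $h=2$ in a much stronger form. Their partition is \emph{infinitely oscillating}: moving any one element from the basis to the nonbasis gives another Nathanson partition with the roles reversed, and this can be repeated forever. In 2026, Chen \cite{Chen} proved that Nathanson partitions exist for every $h\ge2$. That theorem does not give oscillation, about which Nathanson posed the following two problems (see \cite[Section 4]{N14} and \cite[Section 5]{N23}, respectively).

\medskip
\noindent{\bf Nathanson's Problem 1.} Extend the oscillation theorems of Erd\H os and Nathanson to orders $h\ge3$.

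\smallskip
\noindent{\bf Nathanson's Problem 2.} The proof in \cite{EN76} is nonconstructive. Construct an infinitely oscillating partition of order $2$.
\medskip

Our first theorem solves both problems. (For a partition of $\mathbb N$, translate both sets by $1$.)

\begin{theorem}\label{thm1}
Let $h\ge2$. There is an explicit partition $\Nzero=A\sqcup B$ such that, for all finite sets $F\subseteq A$ and $G\subseteq B$, the sets
\begin{equation}\label{move}
 A'=(A\setminus F)\cup G,\qquad B'=(B\setminus G)\cup F
\end{equation}
satisfy
\[
 (\ord A',\ord B')=\begin{cases}(h,h+1)&\text{if }|F|\le|G|,\\ (h+1,h)&\text{if }|F|>|G|.\end{cases}
\]
In particular, $A'\sqcup B'$ is a Nathanson partition of order $h$ whenever $|F|=|G|$, and $B'\sqcup A'$ is one whenever $|F|=|G|+1$.
\end{theorem}

Here ``explicit'' means that a deterministic recursion, given in Section 3, decides in finitely many steps which part contains a given integer. Chen's theorem follows on taking $F=G=\varnothing$.

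The rule $|F|\le|G|$ can in fact be replaced by any monotone rule. To prescribe a rule before the partition is known, we name the elements by their positions. Let $I=\{1,\ldots,r\}$ with $r\ge2$, or let $I=\mathbb N$. Put
\[
 \Omega=I\times\mathbb N,\qquad \Omega_i=\{i\}\times\mathbb N,\qquad \mathcal P_i=\{S\subseteq\Omega:S\sim\Omega_i\}.
\]
A partition $\Nzero=\bigsqcup_{i\in I}A_i$ into infinite sets defines a bijection $\pi:\Omega\to\Nzero$, where $\pi(i,s)$ is the $s$-th smallest element of $A_i$. The sets $\pi(S)$ with $S\in\mathcal P_i$ are exactly the sets $X\sim A_i$. A family $\mathcal U\subseteq\mathcal P_i$ is \emph{increasing} if $S\in\mathcal U$ and $S\subseteq S'\in\mathcal P_i$ imply $S'\in\mathcal U$. Clearly, the sets $S\in\mathcal P_i$ for which $\pi(S)$ is a basis of a given order form an increasing family. Our main theorem shows that there is no other restriction.

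\begin{theorem}\label{thm2}
For each $i\in I$, let $h_i\ge2$ be an integer, let $\mathcal U_i\subseteq\mathcal P_i$ be an increasing family, and let $\alpha_i\ge0$. Suppose that
\begin{equation}\label{dens}
 h_i\alpha_i+\sum_{j\ne i}\alpha_j\le1\qquad(i\in I).
\end{equation}
Then there is a partition $\Nzero=\bigsqcup_{i\in I}A_i$ into thick sets such that the following hold for every $i\in I$.
\begin{enumerate}
\item[\rm(i)] We have $\ord\pi(S)=h_i$ for $S\in\mathcal U_i$, and $\ord\pi(S)=h_i+1$ for $S\in\mathcal P_i\setminus\mathcal U_i$.
\item[\rm(ii)] If $X\subseteq\Nzero$, $X\setminus A_i$ is finite and $A_i\setminus X$ is infinite, then $X$ is a nonbasis of order $h_i$.
\item[\rm(iii)] We have $d_L(A_i)=\alpha_i$.
\end{enumerate}
\end{theorem}

Condition \eqref{dens} matters only for (iii), since one may take every $\alpha_i=0$. The main examples are the families
\begin{equation}\label{threshold}
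 \mathcal U_i=\{S\in\mathcal P_i:|S\setminus\Omega_i|-|\Omega_i\setminus S|\ge t_i\},\qquad t_i\in\mathbb Z.
\end{equation}
The choice $t_i=0$ makes $A_i$ a minimal basis, and $t_i=1$ makes it a maximal nonbasis. Thus $\Nzero$ can be split into any finite number $r\ge2$ of parts, or into infinitely many, each a minimal basis or a maximal nonbasis as we please, of any prescribed orders $h_i\ge2$. The choices $t_i=1-s$ and $t_i=s$ give the analogues for order $h_i$ of the $s$-minimal bases and $s$-maximal nonbases of \cite{EN75}. The choice $\mathcal U_i=\mathcal P_i$ gives a basis from which exactly the finite subsets can be removed. The existence of such bases of every order is due to Erd\H os, Nathanson and Tetali \cite{ENT}.

In 1988, Erd\H os and Nathanson \cite{EN88} found minimal bases of order $h$ and density $1/h$. In 1989, Nathanson and S\'ark\"ozy \cite{NS} showed that the lower density cannot be larger. We obtain the corresponding result for partitions.

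\begin{theorem}\label{thm3}
Let $h\ge2$. As $A\sqcup B$ runs over the Nathanson partitions of order $h$, each of $d_L(A)$ and $d_L(B)$ takes exactly the values $\alpha$ with $0\le\alpha\le1/h$. Each value is attained by a partition that oscillates as in Theorem~\ref{thm1}. There is also such a partition with $d_L(A)=d_L(B)=1/(h+1)$.
\end{theorem}

We do not determine all possible pairs $(d_L(A),d_L(B))$, and we do not claim that \eqref{dens} is necessary. The restriction to two consecutive orders, on the other hand, is forced.

\begin{theorem}\label{thm4}
\begin{enumerate}
\item[\rm(i)] If $A$ is thick and $X,Y\sim A$, then $\ord X\le\ord Y+1$.
\item[\rm(ii)] Let $\Nzero=A\sqcup B$ with $A$ and $B$ infinite. Suppose that, for the sets in \eqref{move}, each of $\ord A'$ and $\ord B'$ is a nonconstant function of $|G|-|F|$ alone. Then each of these functions takes exactly two values, and they are consecutive integers.
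\item[\rm(iii)] No partition $A\sqcup B$ is a Nathanson partition of two different orders.
\end{enumerate}
\end{theorem}

By (i), Theorem~\ref{thm2} describes every way in which the orders can vary under finite perturbations of a partition into thick bases. By (ii), the families \eqref{threshold} describe every way in which the orders of two complementary sets can both oscillate with the net number of elements moved.

Our proof uses two earlier ideas. The first, due to Erd\H os and Nathanson \cite{EN75,EN76}, is to list each finite perturbation infinitely often and to place a reflected copy of its complement just below an integer that is to be omitted. The second, used by Chen \cite[Lemmas 2.2 and 2.3]{Chen}, is to reach order $h$ by forcing $h-2$ summands to equal an isolated element. The representations in \cite{Chen} use fixed small elements such as $0$, $1$ and $2$, which a perturbation may remove. Here every nonexceptional integer $n$ is represented by summands that tend to infinity with $n$. We also place the isolated elements at different scales, which keeps the gaps short enough to reach the density $1/h$.

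\section{Lemmas}

From now on, $[u,v]$ and $(u,v]$ denote intervals of integers. For a nonzero integer $n$, let $\nu(n)=\max\{v_3(n),v_5(n)\}$, where $v_p$ is the $p$-adic valuation. For $j\in\mathbb N$, put
\[
 R_j=\bigl\{n\in\mathbb N:\nu(n)\equiv2^{j-1}\pmod{2^j},\ \ n\le2^{4^{\nu(n)}}\bigr\}.
\]

\begin{lemma}\label{lem1}
The sets $R_j$ are infinite and pairwise disjoint, and their union has density zero. Fix $j\ge1$ and $h\ge2$, let $n$ be sufficiently large, and put $\lambda=(\log n)^3$. If $x_1,\ldots,x_h\ge\lambda$ are real numbers with sum $n$, then there are $r_1,\ldots,r_h\in R_j$ with sum $n$ such that $|r_s-x_s|<\lambda$ for all $s$.
\end{lemma}

\begin{proof}
If $n\in R_j$, then $v_2(\nu(n))=j-1$, so the sets are disjoint. For every $t$, each element of their union exceeding $2^{4^t}$ is divisible by $3^t$ or by $5^t$. Hence the union has density zero.

For $t\ge1$, the set $D_t=\{n\in\mathbb Z\setminus\{0\}:\nu(n)=t\}$ is a union of residue classes modulo $q=15^{t+1}$. Given $z\in\mathbb Z$, choose $\varepsilon,\varepsilon'\in\{1,-1\}$ with
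\[
 z\not\equiv\varepsilon3^t\pmod{3^{t+1}},\qquad z\not\equiv\varepsilon'5^t\pmod{5^{t+1}}.
\]
By the Chinese remainder theorem, there is an integer $x$ with
\[
 x\equiv\varepsilon3^t\pmod{3^{t+1}},\qquad z-x\equiv\varepsilon'5^t\pmod{5^{t+1}}.
\]
Then $v_3(x)=v_5(z-x)=t$, while $v_5(x)\le t$ and $v_3(z-x)\le t$. Thus $x,z-x\in D_t$. It follows that $2D_t=\mathbb Z$, and so $hD_t=\mathbb Z$.

Now let $t$ be the least positive integer with $t\equiv2^{j-1}\pmod{2^j}$ and $4^t\ge\log_2n$. Then $q\le15\cdot16^t=O_j((\log n)^2)$, so $hq<\lambda$ for large $n$. Write $n=d_1+\cdots+d_h$ with $d_s\in D_t$. For $s<h$, choose $r_s\equiv d_s\pmod q$ with $|r_s-x_s|\le q$, and put $r_h=n-r_1-\cdots-r_{h-1}$. Then $r_s\in D_t$ and $|r_s-x_s|\le hq<\lambda$ for all $s\le h$. The $r_s$ are therefore positive, so $r_s\le n\le2^{4^t}$ and $r_s\in R_j$. In particular, $R_j$ is infinite.
\end{proof}

The next lemma provides one stage of the construction. Let $h\ge2$ and $T\ge4h$ be integers, and let $C\subseteq[0,T]$. Put
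\[
 m_l=T^{14^{l-1}},\qquad M_l=m_l^6,\qquad L_l=m_l^5\qquad(1\le l\le h),
\]
\[
 y_l=(h-1)M_l+L_l\quad(1\le l<h),\qquad y=y_2+\cdots+y_{h-1},\qquad N=hM_h+1,
\]
where $y=0$ if $h=2$. Define
\[
 \Gamma_l=(M_l,\,y_l+L_l]\quad(1\le l<h),\qquad \Gamma_h=(M_h,N],
\]
\[
 U=([0,T]\setminus C)\cup[y_1-L_1+1,\,y_1-1],
\]
and
\[
 P_1=\{T+1,y_1\},\qquad P_l=\{y_l\}\quad(1<l<h),
\]
\[
 P_h=[M_h-L_h,M_h]\cup\{N-y-u:u\in U\}\cup[N+1,N+L_h].
\]
Let $\Gamma=\Gamma_1\cup\cdots\cup\Gamma_h$ and $P=P_1\cup\cdots\cup P_h$.

Since $m_l\ge4h$, we have $hM_l+1+L_l\le m_l^7$ and
\begin{equation}\label{small}
 y_1+\cdots+y_{l-1}\le hm_{l-1}^7<L_l\qquad(2\le l\le h).
\end{equation}
Every $u\in U$ satisfies $0\le u<y_1$. Therefore
\begin{equation}\label{Ph}
 P_h\subseteq[M_h-L_h,M_h]\cup[N-L_h,N+L_h],
\end{equation}
and
\begin{equation}\label{loc}
 \Gamma_l\subseteq(M_l,hM_l+1],\qquad \Gamma_l\cup P_l\subseteq(m_l,m_l^7]\qquad(1\le l\le h).
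\end{equation}

\begin{lemma}\label{lem2}
With this notation,
\begin{equation}\label{near}
 [h(M_h-L_h),N+L_h]\setminus\{N\}\subseteq hP.
\end{equation}
Moreover, if $X\subseteq\Nzero$ and $X\cap\Gamma\subseteq P\subseteq X$, then
\begin{equation}\label{test}
 N\notin hX\quad\Longleftrightarrow\quad X\cap[0,T]\subseteq C,
\end{equation}
and
\begin{equation}\label{lower}
 (h-1)M_1+1\notin(h-1)X.
\end{equation}
\end{lemma}

\begin{proof}
We have $h[M_h-L_h,M_h]=[h(M_h-L_h),N-1]$. If $1\le t<L_1$, then $y_1-t\in U$, and so
\[
 N+t=y_1+y_2+\cdots+y_{h-1}+\bigl(N-y-(y_1-t)\bigr)\in hP.
\]
If $L_1\le t\le L_h$, then $N+t-(h-1)(T+1)\in[N+1,N+L_h]$, because $(h-1)(T+1)<T^5=L_1$. Adding $h-1$ copies of $T+1$ gives $N+t\in hP$. This proves \eqref{near}.

By \eqref{Ph}, \eqref{loc} and the hypothesis on $X$,
\begin{equation}\label{trace}
 X\cap\Gamma_l=\{y_l\}\quad(1\le l<h),\qquad X\cap\Gamma_h=\{N-y-u:u\in U\}.
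\end{equation}
If $X$ contains some $a\in[0,T]\setminus C$, then $a\in U$ and
\[
 N=a+y_2+\cdots+y_{h-1}+(N-y-a)\in hX.
\]

Conversely, suppose that $X\cap[0,T]\subseteq C$. Since $[y_1-L_1+1,y_1-1]\subseteq\Gamma_1\setminus\{y_1\}$, we have $X\cap U=\varnothing$. Assume that $N\in hX$. The largest summand in a representation of $N$ lies in $\Gamma_h$, so it equals $N-y-u$ for some $u\in U$. Put
\[
 z_1=u,\qquad z_l=u+y_2+\cdots+y_l\quad(2\le l\le h-1).
\]
Then $z_{h-1}\in(h-1)X$. Suppose that $z_l\in lX$ for some $l$ with $2\le l\le h-1$. By \eqref{small},
\[
 lM_l<y_l\le z_l\le y_l+L_l.
\]
Thus the largest summand in a representation of $z_l$ lies in $\Gamma_l$, and it equals $y_l$ by \eqref{trace}. Hence $z_{l-1}\in(l-1)X$. By downward induction, $u=z_1\in X$, which is impossible. This proves \eqref{test}.

Finally, if $(h-1)M_1+1$ were a sum of $h-1$ elements of $X$, the largest of them would lie strictly between $M_1$ and $y_1$. This contradicts \eqref{trace} and proves \eqref{lower}.
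\end{proof}

The remaining lemmas are needed only for Theorems~\ref{thm3} and~\ref{thm4}.

\begin{lemma}\label{lem3}
Let $X,Y\subseteq\Nzero$, where $Y$ is a basis of order $h$. Suppose that $Y\subseteq X+D$ and $x_0+hD\subseteq X$ for some $D\subseteq\mathbb Z$ and $x_0\in\mathbb Z$. Then $\ord X\le h+1$.
\end{lemma}

\begin{proof}
We have $x_0+hY\subseteq(x_0+hD)+hX\subseteq(h+1)X$.
\end{proof}

\begin{lemma}\label{lem4}
If $\Nzero\setminus A$ is a nonbasis of order $2$, then every set $X\sim A$ contains arbitrarily long arithmetic progressions.
\end{lemma}

\begin{proof}
There are arbitrarily large $n$ for which $[0,n]\subseteq A\cup(n-A)$. By van der Waerden's theorem \cite{vdW}, if $n$ is large enough, then $A$ or $n-A$ contains a progression of any given length. In either case $A$ does. Deleting a fixed finite set cuts a progression into a bounded number of progressions, so the same is true of $X$.
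\end{proof}

\begin{lemma}\label{lem5}
Let $h\ge2$ and $X\subseteq\Nzero$.
\begin{enumerate}
\item[\rm(i)] {\rm(Kneser \cite{Kneser}; see \cite[Chapter I]{HR}.)} If $d_L(hX)<h\,d_L(X)$, then $hX\sim hX^{(g)}$ for some $g\ge1$, where $X^{(g)}=(X+g\mathbb Z)\cap\Nzero$.
\item[\rm(ii)] {\rm(Nathanson and S\'ark\"ozy \cite{NS}.)} If $X$ is a minimal basis of order $h$, then $d_L(X)\le1/h$.
\end{enumerate}
\end{lemma}

\section{Proofs of Theorems~\ref{thm1} and~\ref{thm2}}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We construct the partition in Steps 1--3 and verify its properties in Steps 4--6.

\medskip
\noindent\emph{Step 1. A list of perturbations.}
For $s\ge1$ and $i\in I$, put
\[
 \Omega(s)=\{(j,t)\in\Omega:j,t\le s\},\qquad V_{i,s}=(\Omega_i\cup\Omega(s))\setminus\{(i,s)\}.
\]
We make a list in rounds $s=1,2,\ldots$. In round $s$, we take each $i\in I$ with $i\le s$ in turn. We write down the pair $(i,V_{i,s})$, followed in lexicographic order by the finitely many pairs $(i,S)$ with $S\in\mathcal P_i\setminus\mathcal U_i$ and $S\triangle\Omega_i\subseteq\Omega(s)$. Let $(i_k,S_k)$, $k\ge1$, be the resulting sequence. Each set $K_i=\{k:i_k=i\}$ is infinite. For $S\in\mathcal P_i$, we have
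\begin{equation}\label{list}
 S\notin\mathcal U_i\quad\Longleftrightarrow\quad S\subseteq S_k\text{ for infinitely many }k\in K_i.
\end{equation}
Indeed, if $S\notin\mathcal U_i$, then $(i,S)$ appears in every sufficiently late round. If $S\in\mathcal U_i$, then $S$ is contained in no member of $\mathcal P_i\setminus\mathcal U_i$. Also, $S\subseteq V_{i,s}$ implies $(i,s)\notin S$, which holds for only finitely many $s$.

\medskip
\noindent\emph{Step 2. Background colourings.}
Put $R=\bigcup_{j\in I}R_j$, $\sigma_j=\sum_{t<j}\alpha_t$ and $\sigma=\sum_{t\in I}\alpha_t$. Let $\theta_n$ be the fractional part of $n\sqrt2$. For $j\in I$, define
\begin{align*}
 Z_j&=R_j\cup\{n\in\Nzero\setminus R:\sigma_j\le\theta_n<\sigma_j+\alpha_j\},\\
 Z_j'&=\{n\in\Nzero\setminus R:\sigma\le\theta_n<\sigma+(h_j-1)\alpha_j\}.
\end{align*}
The sets $Z_j$ are pairwise disjoint, and none of them meets any $Z_i'$. By \eqref{dens}, Lemma~\ref{lem1} and the uniform distribution of $\theta_n$, the set $Z_j$ has density $\alpha_j$ and the set $Z_j\cup Z_j'$ has density $h_j\alpha_j$. For $i\in I$, put $i^*=\min(I\setminus\{i\})$ and
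\[
 c_i(n)=\begin{cases}j&\text{if }n\in Z_j\text{ for some }j\in I,\\ i&\text{if }n\in Z_i',\\ i^*&\text{otherwise.}\end{cases}
\]

\medskip
\noindent\emph{Step 3. The recursion.}
We assign the integers to the parts in increasing order. When $n$ becomes the $s$-th element of $A_j$, it receives the label $(j,s)$. Once $[0,T]$ has been assigned, we call $T$ \emph{$k$-admissible} if $T\ge4h_{i_k}$ and every element of the finite set $S_k\triangle\Omega_{i_k}$ is the label of an integer in $[0,T]$.

Begin by putting $n=0,1,2,\ldots$ into $A_{c_1(n)}$, and stop at the first $1$-admissible integer $T_1$.

At stage $k\ge1$, the interval $[0,T_k]$ has been assigned and $T_k$ is $k$-admissible. Put $i=i_k$, and let $C_k$ be the set of integers in $[0,T_k]$ whose labels lie in $S_k$. Use the notation of Lemma~\ref{lem2} with $h=h_i$, $T=T_k$ and $C=C_k$, and write $N_k$ for $N$. Put $n=T_k+1,T_k+2,\ldots$ into
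\begin{equation}\label{rule}
 \begin{cases}A_i&\text{if }n\in P,\\ A_{i^*}&\text{if }n\in\Gamma\setminus P\text{ and }c_i(n)=i,\\ A_{c_i(n)}&\text{otherwise.}\end{cases}
\end{equation}
Stop at the first $(k+1)$-admissible integer $T_{k+1}\ge m_h^{14}$. The initial run and all the stages terminate, because each $R_j$ is infinite and $P\cup\Gamma$ is finite.

This defines a partition $\Nzero=\bigsqcup_{i\in I}A_i$. Each $A_i$ is thick, since it contains $[N_k+1,N_k+T_k]$ for every $k\in K_i$. With the notation of stage $k$, we have
\begin{equation}\label{stage}
 A_i\cap\Gamma\subseteq P\subseteq A_i,\qquad \pi(S_k)=C_k\cup(A_i\setminus[0,T_k]).
\end{equation}

Call the numbers $m_1,\ldots,m_h$ of stage $k$ \emph{scales}, and call $i_k$ their \emph{owner}. For a scale $m=m_l$, write
\[
 M=m^6,\qquad L=m^5,\qquad \Gamma(m)=\Gamma_l,\qquad P(m)=P_l,
\]
and let $m^+$ be the next scale, which may belong to the next stage. We always have $m^+\ge m^{14}$. Hence, by \eqref{loc}, the sets attached to scales other than $m$ do not meet $(\sqrt m,m^+]$. It follows from \eqref{rule} that
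\begin{equation}\label{keep}
 Z_j\cap(\sqrt m,m^+]\subseteq
 \begin{cases}A_j\cup P(m)&\text{if $j$ is not the owner of $m$},\\ A_j\cup\Gamma(m)&\text{if $j$ is the owner of $m$}.\end{cases}
\end{equation}
Moreover, for every $x\ge1$,
\begin{equation}\label{short}
 P(m)\cap[0,x]\text{ is covered by two intervals of length at most }4x^{5/6}.
\end{equation}
This is clear for $l<h$. For $l=h$ it follows from \eqref{Ph}, since the intersection is empty unless $x\ge M-L\ge M/2$.

\medskip
\noindent\emph{Step 4. Representations with large summands.}
Fix $j\in I$ and $H\ge0$, and put $h=h_j$. We claim that
\begin{equation}\label{cover}
 n\in h(A_j\setminus[0,H])\quad\text{for all sufficiently large }n\notin\{N_k:k\in K_j\}.
\end{equation}
Let $m$ be the scale with $m<n\le m^+$, let $k$ be its stage, and put $\lambda=(\log n)^3$. Both $m$ and $T_k$ tend to infinity with $n$, so we may assume that $\sqrt m>H$ and $T_k>H$.

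Suppose first that $j$ is not the owner of $m$. By \eqref{short}, the real numbers $x$ for which $x$ or $n-(h-1)x$ is within $\lambda$ of $P(m)\cap[0,n]$ form a set of measure $O(n^{5/6})$. Choose $x$ outside this set with $n/(2h)\le x\le n/h$. Apply Lemma~\ref{lem1} with
\[
 x_1=\cdots=x_{h-1}=x,\qquad x_h=n-(h-1)x.
\]
The resulting summands lie in $R_j\cap(\sqrt m,n]$ and avoid $P(m)$. By \eqref{keep}, they belong to $A_j$.

Suppose next that $j$ is the owner of $m$, and write $\Gamma(m)=(M,v]$. By \eqref{keep}, it suffices to find summands in $R_j\cap(\sqrt m,n]$ that avoid $(M,v]$. If $n\le2hv$, then $\lambda=O((\log m)^3)=o(L)$. We apply Lemma~\ref{lem1} in three ranges.
\begin{itemize}
\item If $n\le h(M-L)$, take every $x_s=n/h$. Then $\sqrt m<n/(2h)<r_s\le M$ for all $s$.
\item If $v+L\le n\le2hv$, take $x_1=\cdots=x_{h-1}=L/h$, so that $x_h\ge v+L/h$. Then $\sqrt m<L/(2h)<r_s<L$ for $s<h$, and $r_h>v$.
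\item If $n>2hv$, take every $x_s=n/h$. Then $r_s>n/(2h)>v$ for all $s$.
\end{itemize}
There remains the range $h(M-L)<n<v+L$. If $m$ is not the last scale of its stage, this range is empty, since $m\ge h+3$ gives
\[
 v+L=(h-1)M+3L\le h(M-L).
\]
If $m$ is the last scale, then $v=N_k$. As $n\ne N_k$, \eqref{near} gives $n\in hP$, where $P\subseteq A_j\setminus[0,T_k]$. This proves \eqref{cover}.

\medskip
\noindent\emph{Step 5. Proof of {\rm(i)} and {\rm(ii)}.}
Fix $i\in I$ and put $h=h_i$. Let $S\in\mathcal P_i$ and $X=\pi(S)$, and choose $H$ with $X\triangle A_i\subseteq[0,H]$. By \eqref{cover}, $hX$ contains all large integers outside $\{N_k:k\in K_i\}$.

Let $k\in K_i$ with $T_k\ge H$. By \eqref{stage}, the sets $X$, $A_i$ and $\pi(S_k)$ agree above $T_k$, and Lemma~\ref{lem2} applies to $X$ at stage $k$. Thus \eqref{test} gives
\[
 N_k\notin hX\quad\Longleftrightarrow\quad X\cap[0,T_k]\subseteq C_k\quad\Longleftrightarrow\quad S\subseteq S_k.
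\]
By \eqref{list}, $X$ is a basis of order $h$ if and only if $S\in\mathcal U_i$.

Applying \eqref{lower} at the same stages gives $\ord X\ge h$. Next, fix distinct $a,a'\in X$. Since $N_{k+1}-N_k\to\infty$, for large $n$ at least one of $n-a$ and $n-a'$ is not of the form $N_k$, and so lies in $hX$. Hence $\ord X\le h+1$, and (i) follows.

Now let $X$ be as in (ii). Then $\pi^{-1}(X)\subseteq V_{i,s}$ for every large $s$ with $\pi(i,s)\notin X$. Hence $X\subseteq\pi(S_k)$ for infinitely many $k\in K_i$. By \eqref{stage} and \eqref{test}, we have $N_k\notin h\pi(S_k)$ for every $k\in K_i$. So $hX$ omits infinitely many integers, which proves (ii).

\medskip
\noindent\emph{Step 6. Proof of {\rm(iii)}.}
Fix $j\in I$, and put $h=h_j$ and $\alpha=\alpha_j$. Let $x$ be large, and let $m$ be the scale with $m<x\le m^+$. If $j$ is not the owner of $m$, or if $x\le M$, then \eqref{keep} and \eqref{short} give
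\[
 A_j(x)\ge Z_j(x)-O(x^{5/6})=\alpha x-o(x).
\]
Suppose that $j$ is the owner and $x>M$. By \eqref{loc} and \eqref{rule}, $A_j$ contains both $(Z_j\cup Z_j')\cap(m,M]$ and $Z_j\cap(hM+1,x]$. Therefore
\[
 A_j(x)\ge h\alpha M+\alpha\max\{0,x-hM\}-o(x)\ge\alpha x-o(x).
\]
Thus $d_L(A_j)\ge\alpha$.

For the reverse inequality, let $k\in K_j$ and let $m$ be the last scale of stage $k$, so that $N_k=hM+1$. By \eqref{rule},
\[
 A_j\cap(m,N_k]\subseteq\bigl((Z_j\cup Z_j')\cap(m,M]\bigr)\cup P(m).
\]
Hence $A_j(N_k)\le h\alpha M+o(N_k)=\alpha N_k+o(N_k)$ as $k\to\infty$ in $K_j$. So $d_L(A_j)=\alpha$, and Theorem~\ref{thm2} is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Apply Theorem~\ref{thm2} with $I=\{1,2\}$, $h_1=h_2=h$, $\alpha_1=\alpha_2=0$, and the families \eqref{threshold} with $t_1=0$ and $t_2=1$. Put $A=A_1$ and $B=A_2$. Part (i) gives the stated orders. Adding or deleting one element changes $|G|-|F|$ by one, so the assertions about minimality and maximality follow. Membership in $\mathcal U_1$ and $\mathcal U_2$ is decided by counting, so every step of the recursion is a finite deterministic computation.
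\end{proof}

\section{Proofs of Theorems~\ref{thm3} and~\ref{thm4}}

We first record a fact about periodic sets. Let $E\subseteq\Nzero$ be a nonempty union of residue classes modulo $g$, let $Y\sim E$, and let $q\ge2$. Then, for all large $n$,
\begin{equation}\label{periodic}
 n\in qY\quad\Longleftrightarrow\quad n\in E+(q-1)Y+g\mathbb Z.
\end{equation}
Indeed, the largest summand in a representation of a large $n$ lies in $E$. Conversely, we may choose the $q-1$ elements of $Y$ from a fixed finite set of representatives modulo $g$. The remaining summand is then a large element of $E$, and hence belongs to $Y$. So whether $Y$ is a basis of order $q$ depends only on $E$ and on the residue classes that $Y$ meets.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $0\le\alpha\le1/h$. In the proof of Theorem~\ref{thm1}, we may replace $(\alpha_1,\alpha_2)$ by any of
\[
 (\alpha,0),\qquad(0,\alpha),\qquad\Bigl(\frac1{h+1},\frac1{h+1}\Bigr),
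\]
since each pair satisfies \eqref{dens}. This gives all the required partitions.

Conversely, let $A\sqcup B$ be a Nathanson partition of order $h$. By Lemma~\ref{lem5}(ii), $d_L(A)\le1/h$. Suppose that $d_L(B)>1/h$. By Lemma~\ref{lem5}(i), $B^{(g)}$ is a nonbasis of order $h$ for some $g$. Since $B$ is maximal, $B=B^{(g)}$. Hence $A$ is also a union of residue classes modulo $g$. By \eqref{periodic}, $A$ remains a basis of order $h$ after any one element is deleted, contrary to its minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
(i) We may assume that $h=\ord Y$ is finite. Put
\[
 D=\{0\}\cup\{z-\min X:z\in Y\setminus X\}.
\]
Then $Y\subseteq X+D$. Since $X$ is thick, it contains a translate of the finite set $hD$. Now apply Lemma~\ref{lem3}.

(ii) By symmetry, it suffices to treat $A$. Write $\ord A'=f(|G|-|F|)$. The function $f$ is nonincreasing on $\mathbb Z$, and its least value $h$ is finite because $f$ is nonconstant. All the sets $A'$ and $B'$ have infinite complements, so their orders are at least $2$. Since $\ord B'$ is nonconstant, some $B'$ is a nonbasis of order $2$.

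Let $X\sim A$. By Lemma~\ref{lem4}, $X$ contains a progression $x_0,x_0+g,\ldots,x_0+hg$ with $g\ge1$. We claim that $(X+g)\setminus X$ is infinite. Otherwise $X\sim E$ for a nonempty union $E$ of residue classes modulo $g$. By \eqref{periodic}, all sets $Y\sim A$ containing $[0,g-1]$ would then have the same order. But $|Y\setminus A|-|A\setminus Y|$ takes every integer value on these sets, so $f$ would be constant. This proves the claim.

We may therefore adjoin to $X$ a finite subset of $(X+g)\setminus X$ so large that the resulting set $Y$ has $\ord Y=h$. Lemma~\ref{lem3} with $D=\{0,g\}$ gives $\ord X\le h+1$. Hence the values of $f$ are exactly $h$ and $h+1$.

(iii) Let $A\sqcup B$ be a Nathanson partition of order $h\ge2$. Then $B$ is a nonbasis of order $2$. By Lemma~\ref{lem4}, $A$ contains a progression $x_0,x_0+g,\ldots,x_0+(h+1)g$ with $g\ge1$. Put $X=A\setminus\{x_0+(h+1)g\}$. Lemma~\ref{lem3} with $Y=A$ and $D=\{0,g\}$ gives $\ord X\le h+1$. Thus $A$ is not a minimal basis of any order greater than $h$.
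\end{proof}

\end{document}
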